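# A Short Proof of the Outlier Fluctuations in Large Antenna Arrays under Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinogradova, Couillet, and Hachem determined the joint fluctuations of the isolated eigenvalues of a large information-plus-noise matrix whose Gaussian noise is correlated in time. This article gives a short proof of their theorem, for any number of sources and any multiplicities of the source powers. The only random matrix results taken for granted are the classical first order facts on the noise spectrum. Signal and noise fluctuations are treated as a single quadratic form, and they are transferred to the eigenvalues by counting signs. Four moments of the source symbols suffice, in place of eight. The associated results on detection, power estimation, and subspace estimation follow from the same reduction.

## I. Introduction

### A. Motivation

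Consider $K$ sources received by $N$ sensors at $T$ instants, so that the normalized observations form the matrix

$$Y=HP^{1/2}S^*+WR^{1/2}\in\mathbb C^{N\times T}. \tag{1}$$

Here $H$ holds the steering vectors, $P$ the powers, and $S$ the symbols. The matrix $W$ is white Gaussian, and $R$ is the unknown temporal covariance of the noise.

When $N$ and $T$ grow proportionally, each sufficiently strong source pushes one eigenvalue of $YY^*$ out of the noise spectrum. Vinogradova, Couillet, and Hachem [1] built detectors and estimators on these outliers. Their performance analysis rests on a central limit theorem, [1, Th. 6]: outliers of equal power fluctuate as the eigenvalues of an explicit Gaussian matrix, independently from one power to another. Our purpose is to prove this theorem directly.

### B. Literature review

The proof in [1] adapts the second order theorem of Chapon, Couillet, Hachem, and Mestre [2, Th. 2.3]. That theorem starts from the $2K\times2K$ determinant of [3] and needs a joint central limit theorem for three families of resolvent bilinear forms. The randomness of the symbols then calls for a second central limit theorem. In [1], this uses martingales, a bound on triangular truncations, and a circulant approximation of $R$. More recent works treat non-Gaussian noise, for additive [4] or multiplicative [5] deformations. They rely on local laws and assume separated outliers.

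Closest to our argument is the treatment of the spiked covariance model by Paul [6] and by Bai and Yao [7], streamlined by Johnstone and Yang [8]. From them we take the idea of forming a Schur complement and conditioning on the pure noise rows. Their samples are independent, so the centering and the variance can be read off scalar resolvent quantities. In (1), mixed traces involving $R$ are needed as well. We proceed as follows.

- One mean square bound for Gaussian integration by parts gives all the resolvent estimates, at a single real point. Integration by parts with a cutoff is standard [2], [9]. The bound is the classical one for the Gaussian divergence, called the second order Stein formula in [10].
- The Schur complement is a quadratic form in the symbols and the noise together. Its Gaussian limit is of a known type [7], and we derive it by Lindeberg's replacement method (see [11]).
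- The Cauchy–Schwarz inequality replaces the circulant approximation.
- The distribution function of the outliers is read off the inertia of the Schur complement. Inertia counts are used to locate outliers in [12], [13], and blockwise rescaling is classical for multiple eigenvalues (compare [7]). Combining the two removes the need for a preliminary convergence or tightness proof, and for eigenvector perturbation.

Section II sets up the model. Section III states and proves the main theorem, and Section IV derives the inference results of [1]. The two lemmas are proved in the appendix. No result of [1] or [2] is used.

*Notations:* $A^*$ is the conjugate transpose, $\|A\|$ the spectral norm, and $\|A\|_F$ the Frobenius norm. For Hermitian $A$, $n_+(A)$ is the number of positive eigenvalues. We put $\tau(A)=T^{-1}\operatorname{Tr}A$ for square matrices of any size. The symbols $O_P$, $o_P$, and $\xrightarrow{\mathcal P}$ refer to probability, and $\xrightarrow{\mathcal L}$ to convergence in law. Constants $C$ do not depend on $T$, and the index $T$ is mostly omitted.

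## II. Assumptions and known results

### A. Hypotheses on the noise matrix

**Assumption 1.** As $T\to\infty$, $c_T=N/T\to c\in(0,\infty)$. The matrix $\sqrt T\,W$ is the $N\times T$ corner of an infinite array of independent $\mathcal{CN}(0,1)$ variables. The matrix $R$ is deterministic and nonnegative. Its spectral measure $\nu_T$ converges weakly to a law $\nu$ with support $[a_\nu,b_\nu]$ and $\nu(\{0\})=0$. The largest distance from an eigenvalue of $R$ to this support tends to zero.

The following classical facts concern the noise alone. They are already needed to state the theorem of [1].

**Theorem 1** ([14]–[17]). *Under Assumption 1:*

1. *For $\Im z>0$, the equation*
$$\frac1m=-z+\int\frac{t}{1+cmt}\,\nu(dt) \tag{2}$$
*has a unique solution with $\Im m>0$. It is the Stieltjes transform $m(z)=\int(t-z)^{-1}\mu(dt)$ of a compactly supported law $\mu$. Let $b=\max\operatorname{supp}\mu$. At real $x>b$, (2) still holds and $1+cm(x)t>0$ on $[0,b_\nu]$.*
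2. *Almost surely, the spectral measure of $WRW^*$ converges to $\mu$ and its largest eigenvalue converges to $b$.*
3. *Define $m_T,\mu_T$ likewise from $(c_T,\nu_T)$. Then $\mu_T\to\mu$ weakly and $\max\operatorname{supp}\mu_T\to b$.*

For $x>b$ and $m=m(x)<0$, define

$$g=m(cxm+c-1),\qquad d_j=\int\frac{t^j\,\nu(dt)}{(1+cmt)^2},\qquad \Delta=1-cm^2d_2 .$$

Rearranging (2) gives

$$\int\frac{\nu(dt)}{1+cmt}=1-c-cxm=-\frac gm,\qquad \int\frac{t\,\nu(dt)}{1+cmt}=x+\frac1m . \tag{3}$$

These two integrals also equal $d_0+cmd_1$ and $d_1+cmd_2$. Differentiating (2) gives $m'\Delta=m^2$, so $\Delta>0$. Therefore

$$g=-m(d_0+cmd_1),\qquad g'=-\frac{m^2d_0}{\Delta},\qquad x-d_1=-\frac{\Delta}{m}>0 . \tag{4}$$

In particular, $g$ decreases strictly to zero on $(b,\infty)$. The function $g_T=m_T(c_Txm_T+c_T-1)$ satisfies the same identities with $(c_T,\nu_T)$, and $g_T\to g$ locally uniformly.

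### B. Hypotheses on the signal matrix

The integer $K$ is fixed, and $P=\operatorname{diag}(p_1I_{j_1},\dots,p_rI_{j_r})$ with $p_1>\dots>p_r>0$. Put $J_k=j_1+\dots+j_k$, so that $J_0=0$ and $J_r=K$. *Group $k$* is the index set $\{J_{k-1}+1,\dots,J_k\}$. We write $[A]_k$ for the corresponding diagonal block of a $K\times K$ matrix $A$.

Let $s$ be the number of indices $k$ that meet the detectability condition $p_kg(b^+)>1$. For $k\le s$ and large $T$, define $\rho_k$ and $\rho_{k,T}$, to the right of the supports of $\mu$ and $\mu_T$, by

$$p_kg(\rho_k)=1,\qquad p_kg_T(\rho_{k,T})=1 .$$

Then $\rho_{k,T}\to\rho_k$.

**Assumption 2.** The matrix $Y$ is given by (1), where:

1. $H$ is deterministic and $H^*H=I_K+O(1/T)$.
2. $S$ is independent of $W$. The entries of $\sqrt T\,S$ are independent copies of a variable $y$ with $\mathbb Ey=\mathbb Ey^2=\mathbb E[y|y|^2]=0$, $\mathbb E|y|^2=1$, and $\kappa=\mathbb E|y|^4-2<\infty$.
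3. $R_{tt'}=\int_0^1q(u)e^{2\pi\imath(t'-t)u}\,du$, where $q$ is continuous and almost everywhere positive.

By Szegő's theorem [18], $\nu_T$ converges to the law of $q(u)$ for $u$ uniform on $[0,1]$. The spectrum of $R$ lies in $[\min q,\max q]$, so $R$ satisfies Assumption 1.

Assumption 2 contains the setting of [1, Th. 6]. There, $q$ is an ARMA spectral density and the symbols are circular with eight moments. The columns of $H$ are $N^{-1/2}(e^{-2\pi\imath l\sin\theta_k})_{0\le l<N}$, and Item 1 follows by summing a geometric series. Distinct directions must be understood as distinct values of $\sin\theta_k$ modulo 1, which is exactly the condition $H^*H\to I_K$ used in [1].

### C. Reduction of the information-plus-noise matrix

Let $Y=UB^*+WR^{1/2}$, where $U^*U=I_K$ and $(U,B)$ is independent of $W$. Complete $U$ to a unitary matrix $[U,U_\perp]$. Then

$$[U,U_\perp]^*Y=\begin{bmatrix}X^*\\ V\end{bmatrix},\qquad X=B+R^{1/2}W^*U,\qquad V=U_\perp^*WR^{1/2}.$$

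Given $(U,B)$, the matrices $W^*U$ and $U_\perp^*W$ are independent, with independent $\mathcal{CN}(0,1/T)$ entries. Thus **$X$ and $V$ are independent**.

The matrix $VV^*$ has size $n=N-K$ and is a compression of $WRW^*$. By interlacing, it inherits both conclusions of Theorem 1-2.

For $x>\|V\|^2$, set

$$Q(x)=(VV^*-xI)^{-1},\qquad \Gamma(x)=I_T-V^*Q(x)V,\qquad F(x)=X^*\Gamma(x)X-xI_K .$$

Since $\Gamma=(I-V^*V/x)^{-1}$, we have

$$-\Gamma'=V^*Q^2V=(\Gamma^2-\Gamma)/x . \tag{5}$$

The matrix $F(x)$ is the Schur complement of the negative definite block $VV^*-xI$ in $YY^*-xI$. Let $\hat\lambda_1\ge\dots\ge\hat\lambda_N$ be the eigenvalues of $YY^*$. Sylvester's law of inertia gives

$$\#\{i:\hat\lambda_i>x\}=n_+(F(x)). \tag{6}$$

Near a point $x>b$, we fix $b_1\in(b,x)$ and work on the event $\mathcal E=\{\|V\|^2<b_1\}$. This event depends only on $V$, and its probability tends to one. On it, $Q$, $\Gamma$, and their derivatives have bounded norms.

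## III. Second order performance analysis

### A. Main result

For $k\le s$, with $m$, $d_j$, and $\Delta$ evaluated at $\rho_k$, let

$$\alpha_k=\frac{m^2}{\Delta}\left(d_2+2p_kd_1+cp_k^2m^2d_1^2\right),\qquad \beta_k=p_k^2m^2d_0,\qquad \phi_k=\left(\int\frac{p_km\,\nu(dt)}{1+cmt}\right)^2 .$$

These are the constants of [1]. By (3), $\phi_k=(p_kg(\rho_k))^2$ is in fact equal to 1.

**Theorem 2** ([1, Th. 6]). *Let Assumptions 1 and 2 hold, with $s\ge1$. Let $M_1,\dots,M_s$ be independent Hermitian matrices of sizes $j_1,\dots,j_s$, with independent entries on and above the diagonal. The diagonal entries of $M_k$ are $\mathcal N(0,\alpha_k+\beta_k+\kappa\phi_k)$, and those above the diagonal are $\mathcal{CN}(0,\alpha_k+\beta_k)$. Let $\chi_k$ list the eigenvalues of $(p_kg'(\rho_k))^{-1}M_k$ in decreasing order, and put*

$$\eta_{k,T}=\sqrt T\,\big(\hat\lambda_{J_{k-1}+j}-\rho_{k,T}\big)_{j=1}^{j_k}.$$

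*Then $(\eta_{1,T},\dots,\eta_{s,T})\xrightarrow{\mathcal L}(\chi_1,\dots,\chi_s)$.*

### B. Proof of Theorem 2

We need one lemma on $V$ and one on $X$. They are proved in Appendices A and B.

**Lemma 1.** *Under Assumption 1, let $x_T\to x>b$ be deterministic and let $p\ge0$. Evaluate $Q,\Gamma,m_T$ at $x_T$ and $m,d_j,\Delta$ at $x$. Put $D=(I+c_Tm_TR)^{-1}$ and $\Sigma=pI+R$. For deterministic matrices $A$ and vectors $u,v$ of bounded norms:*

1. $\tau(Q)=c_Tm_T+O_P(1/T)$ *and* $\tau(\Gamma A)=\tau(DA)+O_P(1/T)$.
2. $u^*(\Gamma-D)v\xrightarrow{\mathcal P}0$ *and* $T^{-1}\sum_t|\Gamma_{tt}-D_{tt}|^2\xrightarrow{\mathcal P}0$.
3. *With $\omega=cm^2(pd_1+d_2)/\Delta$,*
$$-\tau(\Sigma\Gamma')\xrightarrow{\mathcal P}\omega,\qquad \tau\big((\Gamma\Sigma)^2\big)\xrightarrow{\mathcal P}p^2d_0+2pd_1+d_2+\omega\,(pd_1+d_2).$$

**Lemma 2.** *Let $\xi$ have at most $CT$ independent entries, each distributed as $y$ or as $\mathcal{CN}(0,1)$. Put $\kappa_a=\mathbb E|\xi_a|^4-2$. For Hermitian $A$, the variable $\mathcal Q=T^{-1/2}(\xi^*A\xi-\operatorname{Tr}A)$ is centered, with variance*

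$$v(A)=\tau(A^2)+\frac1T\sum_a\kappa_aA_{aa}^2 .$$

*Moreover, $\mathbb Ee^{\imath\mathcal Q}=e^{-v(A)/2}+o(1)$ uniformly over $\|A\|\le C$.*

*Step 1: centering.* Put $U=H(H^*H)^{-1/2}$, so that $\|H-U\|=O(1/T)$. Since $\|S\|$ and $\|Y\|$ are $O_P(1)$, Weyl's inequality shows that replacing $H$ by $U$ moves each $\hat\lambda_i$ by $O_P(1/T)$. We may therefore use Section II-C with $B=SP^{1/2}$.

A column of $X$ in group $k$ is then $T^{-1/2}\Lambda_k\xi_j$, where

$$\Lambda_k=\big[\sqrt{p_k}\,I_T,\ R^{1/2}\big],\qquad \Lambda_k\Lambda_k^*=\Sigma_k:=p_kI+R .$$

The vector $\xi_j\in\mathbb C^{2T}$ consists of $T$ symbols followed by $T$ standard Gaussian variables. All these entries are independent of each other and of $V$.

Let $A$ be a Hermitian function of $V$ with bounded norm. Conditioning on $V$, the mean and variance in Lemma 2 give

$$X^*AX=\tau(A)P+\tau(AR)I_K+O_P(T^{-1/2}). \tag{7}$$

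Take $A=\Gamma(x_T)$, with $x_T\to x>b$. By Lemma 1-1 and by (3) for $(c_T,\nu_T)$,

$$\mathbb E[F(x_T)\mid V]=\frac{I_K-g_T(x_T)P}{m_T(x_T)}+O_P(1/T),\qquad F(x_T)-\mathbb E[F(x_T)\mid V]=O_P(T^{-1/2}). \tag{8}$$

At $x_T=\rho_{k,T}$, block $k$ of the leading term vanishes.

*Step 2: fluctuations.* We show that, jointly in $k\le s$,

$$\sqrt T\,[F(\rho_{k,T})]_k\xrightarrow{\mathcal L}M_k/m(\rho_k). \tag{9}$$

Fix Hermitian $j_k\times j_k$ matrices $C_k$, write $\Gamma_k=\Gamma(\rho_{k,T})$, and stack $\xi_1,\dots,\xi_{J_s}$ into one vector $\xi$. By (8),

$$\sqrt T\sum_{k\le s}\operatorname{Tr}\big(C_k[F(\rho_{k,T})]_k\big)=\frac{\xi^*A\xi-\operatorname{Tr}A}{\sqrt T}+o_P(1),\qquad A=\bigoplus_{k\le s}C_k^{\mathsf T}\otimes\Lambda_k^*\Gamma_k\Lambda_k .$$

The Gaussian coordinates have $\kappa_a=0$, so

$$v(A)=\sum_{k\le s}\Big(\operatorname{Tr}(C_k^2)\,\tau\big((\Gamma_k\Sigma_k)^2\big)+\kappa\sum_j(C_k)_{jj}^2\cdot\frac{p_k^2}{T}\sum_t(\Gamma_k)_{tt}^2\Big).$$

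For the first term, the definition of $\Delta$ gives

$$\Delta(2pd_1+d_2)+cm^2(pd_1+d_2)^2=2pd_1+d_2+cp^2m^2d_1^2 .$$

Lemma 1-3 therefore reads $\tau((\Gamma_k\Sigma_k)^2)\xrightarrow{\mathcal P}(\alpha_k+\beta_k)/m(\rho_k)^2$.

In the second term, Lemma 1-2 lets us replace $\Gamma_k$ by $D=(I+\gamma R)^{-1}$, where $\gamma=c_Tm_T(\rho_{k,T})$. For large $T$ we have $1+\gamma q>0$. The trigonometric polynomial $f(u)=\sum_{t'}D_{t't}e^{2\pi\imath(t'-t)u}$ satisfies

$$\int_0^1f=D_{tt},\qquad \int_0^1(1+\gamma q)|f|^2=\big(D(I+\gamma R)D\big)_{tt}=D_{tt}.$$

By the Cauchy–Schwarz inequality, $0<D_{tt}\le\int_0^1(1+\gamma q)^{-1}$. Hence

$$\Big(\int\frac{\nu_T(dt)}{1+\gamma t}\Big)^2=\tau(D)^2\le\frac1T\sum_tD_{tt}^2\le\Big(\int\frac{\nu(dt)}{1+\gamma t}\Big)^2 .$$

Both bounds tend to $\phi_k/(p_km(\rho_k))^2$.

Thus $v(A)$ converges in probability to the variance of $\sum_k\operatorname{Tr}(C_kM_k)/m(\rho_k)$. Apply Lemma 2 conditionally on $V$ and take expectations. The joint characteristic functions converge, which proves (9).

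*Step 3: slope.* We have $-F'=I_K-X^*\Gamma'X$. Using (7), Lemma 1-3, and then (4) with $p_kg(\rho_k)=1$, we find that $-[F'(\rho_{k,T})]_k\xrightarrow{\mathcal P}\sigma_kI$, where

$$\sigma_k=1+\omega=\frac{1+cp_km^2d_1}{\Delta}=-\frac{p_kmd_0}{\Delta}=\frac{p_kg'(\rho_k)}{m(\rho_k)}>0 .$$

Also, $F''=O_P(1)$ uniformly near $\rho_k$. Taylor's formula and (9) give

$$\sqrt T\,\big[F(\rho_{k,T}+u/\sqrt T)\big]_k\xrightarrow{\mathcal L}\sigma_k\Big(\frac{M_k}{p_kg'(\rho_k)}-uI\Big), \tag{10}$$

jointly for finitely many pairs $(k,u)$.

*Step 4: counting.* Fix real numbers $u_1,\dots,u_{J_s}$, none of which is an atom of a coordinate of $(\chi_1,\dots,\chi_s)$. Let $\Theta_k$ be diagonal, with entries $T^{1/4}$ on group $k$ and $1$ elsewhere. For $i=J_{k-1}+j$ in group $k$, put

$$G_i=\Theta_k\,F(\rho_{k,T}+u_i/\sqrt T)\,\Theta_k .$$

Congruence preserves inertia. By (6), the $j$-th coordinate of $\eta_{k,T}$ is therefore at most $u_i$ if and only if $n_+(G_i)<i$.

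By (8), the off-diagonal blocks of $G_i$ are $O_P(T^{-1/4})$. Its diagonal block $\ell\ne k$ tends to $(1-p_\ell/p_k)I/m(\rho_k)$, which is positive for $\ell<k$ and negative for $\ell>k$. Its block $k$ is the left side of (10).

So the $G_i$ converge jointly in law to block diagonal matrices. By the choice of the $u_i$, these limits are almost surely invertible. Since $n_+$ is locally constant at invertible matrices,

$$n_+(G_i)\xrightarrow{\mathcal L}J_{k-1}+\#\{l:\chi_{k,l}>u_i\},\qquad\text{jointly in } i .$$

The right side is less than $i$ exactly when $\chi_{k,j}\le u_i$. The distribution function of $(\eta_{1,T},\dots,\eta_{s,T})$ thus converges to that of $(\chi_1,\dots,\chi_s)$ on a dense set. This proves the theorem. ∎

## IV. Source detection and parameter estimation

This section is not needed for Theorem 2. It shows that the same reduction also yields Theorems 3, 4, 5, and 7 of [1].

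### A. General results

**Assumption 3.** $Y=UB^*+WR^{1/2}$ as in Section II-C, with $\sup_T\|B\|<\infty$ almost surely. For every $z\notin\operatorname{supp}\nu$, almost surely, $B^*(R-zI)^{-1}B\to P\int(t-z)^{-1}\nu(dt)$.

Fix $L\ge K$ and $0<\varepsilon<\rho_s/b-1$, with $\rho_0=\hat\lambda_0=\infty$. The estimators of [1] are

$$\hat k=\max\{0\le i\le L:\hat\lambda_i/\hat\lambda_{i+1}>1+\varepsilon\},\qquad \hat m(x)=\frac1{N-\hat k}\sum_{i>\hat k}\frac1{\hat\lambda_i-x},$$

$$\hat g(x)=\hat m(x)\big(c_Tx\hat m(x)+c_T-1\big),\qquad \hat p_i=1/\hat g(\hat\lambda_i).$$

Let $\Pi_k$ project orthogonally on the columns of $U$ in group $k$. Let $\hat\Pi_k$ project on the eigenvectors of $YY^*$ with indices in group $k$.

**Theorem 3** ([1, Ths. 3–5]). *Under Assumptions 1 and 3, almost surely, $\hat k=J_s$ for all large $T$. Let $i$ belong to a group $k\le s$, and let $u,v$ be deterministic vectors of bounded norms. Then, almost surely, $\hat\lambda_i\to\rho_k$, $\hat p_i\to p_k$, and*

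$$u^*\Pi_kv-\frac{\hat g'(\hat\lambda_i)}{\hat m(\hat\lambda_i)\hat g(\hat\lambda_i)}\,u^*\hat\Pi_kv\to0 .$$

*Proof.* Fix $x>b$ and condition on $(U,B)$. All estimates below are uniform over $\|B\|\le C$. Given $V$, the matrix $X^*\Gamma X$ has mean $B^*\Gamma B+\tau(\Gamma R)I$, and its entries have variance $O(1/T)$. By Lemma 1 and (3),

$$F(x)-B^*DB-I_K/m_T(x)\xrightarrow{\mathcal P}0 . \tag{11}$$

Consider the convex set $\{W:\|WR^{1/2}\|^2\le b_1\}$, which almost surely contains $W$ for all large $T$. On it, the real and imaginary parts of the entries in (11) are $C$-Lipschitz in $W$ for the Frobenius norm. Extend each to a $C$-Lipschitz function $f$ on the whole space. Its median tends to zero by (11), and Gaussian concentration [19] gives

$$\mathbb P(|f-\operatorname{med}f|>\eta)\le2e^{-T\eta^2/C^2}.$$

By the Borel–Cantelli lemma, (11) holds almost surely. Assumption 3 at $z=-1/(cm(x))$ and (3) then give

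$$F(x)\to\frac{I_K-g(x)P}{m(x)}\quad\text{almost surely.} \tag{12}$$

Apply this at rational $x$. By Vitali's theorem, (12) holds locally uniformly on $(b,\infty)$, together with derivatives.

*Eigenvalues and powers.* By (6) and (12), $\hat\lambda_i\to\rho_k$ in each group $k\le s$, and $\limsup\hat\lambda_{J_s+1}\le b$. The ordered eigenvalues $\lambda_i$ of $VV^*$ satisfy $\hat\lambda_{i+K}\le\lambda_i\le\hat\lambda_i$. Hence $\hat\lambda_i\to b$ for each fixed $i>J_s$, and $\hat k=J_s$ for large $T$.

The same inequalities give $\sum_{i\le n}|\lambda_i-\hat\lambda_{i+K}|\le K\hat\lambda_1$. Therefore, locally uniformly on $\mathbb C\setminus[0,b]$,

$$c_T\hat m(x)=\tau(Q(x))+O(1/T). \tag{13}$$

It follows that $\hat m,\hat g,\hat g'$ converge locally uniformly to $m,g,g'$. So $\hat p_i\to p_k$, and the coefficient of $u^*\hat\Pi_kv$ in the statement tends to $\sigma_k=p_kg'(\rho_k)/m(\rho_k)$.

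*Projectors.* Write orthonormal eigenvectors of group $k$ as $Ua_i+U_\perp z_i$. The eigenvector equations are

$$z_i=-Q(\hat\lambda_i)VXa_i,\qquad F(\hat\lambda_i)a_i=0 .$$

By (12), the coordinates of $a_i$ outside group $k$ tend to zero. Orthonormality, (5), and the derivative of (12) then give

$$\mathbf 1_{i=l}=a_i^*\big(I+X^*V^*Q(\hat\lambda_i)Q(\hat\lambda_l)VX\big)a_l=-a_i^*F'(\rho_k)a_l+o(1)=\sigma_k\,a_i^*a_l+o(1).$$

The $j_k$ vectors $\sqrt{\sigma_k}\,a_i$ are thus asymptotically an orthonormal basis of the coordinates in group $k$. In other words, $U^*(\sigma_k\hat\Pi_k-\Pi_k)U\to0$.

It remains to prove that $\hat\Pi_ke\to0$ for a unit vector $e$ that is orthogonal to $U$ and depends only on $U$. Set $\hat\Pi_k=0$ when group $k$ shares an eigenvalue with another index, which happens only finitely often. Given $(U,B)$, the law of $\hat\Pi_k$ is invariant under conjugation by unitary matrices fixing $U$. We may therefore average $e$ over the unit sphere in the range of $U_\perp$. This gives $\mathbb E\|\hat\Pi_ke\|^4\le2j_k^2/n^2$, and the Borel–Cantelli lemma concludes. ∎

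### B. Fluctuations of the power estimates

**Corollary 1** ([1, Th. 7]). *In the setting of Theorem 2, the vectors $\sqrt T(\hat p_{J_{k-1}+j}-p_k)_{j=1}^{j_k}$, $k\le s$, converge jointly in law to the decreasingly ordered eigenvalues of the matrices $p_kM_k$.*

*Proof.* By (8), the limit (12) holds in probability. Since $U_\perp^*H=0$, replacing $H$ by $U$ leaves $V$ unchanged. The conclusions above on $\hat\lambda_i$, $\hat k$, and $\hat g$, including (13), therefore hold in probability.

Lemma 1-1 and (13) give $1/\hat g(\rho_{k,T})=p_k+O_P(1/T)$. By the mean value theorem,

$$\sqrt T(\hat p_i-p_k)=\big(-p_k^2g'(\rho_k)+o_P(1)\big)\sqrt T(\hat\lambda_i-\rho_{k,T})+o_P(1).$$

The factor $-p_k^2g'(\rho_k)$ is positive, and $-M_k$ has the law of $M_k$. Theorem 2 gives the result. ∎

## V. Conclusion and research prospects

After a rotation, the outliers of (1) are governed by a $K\times K$ quadratic form whose vectors are independent of its kernel. The mean of this form locates the outliers, and its inertia turns its Gaussian fluctuations into theirs. The Toeplitz structure of $R$ enters only through the term proportional to $\kappa$. When $\kappa=0$, the proof therefore applies to every $R$ in Assumption 1.

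The rotation requires Gaussian noise. We have also not addressed the fluctuations for deterministic signals, which are studied in [2] and [4].

## Appendix

### A. Proof of Lemma 1

*A Gaussian inequality.* Let $w=(w_a)$ have independent $\mathcal{CN}(0,1)$ entries, and write $\partial_a=\partial/\partial w_a$ and $\bar\partial_a=\partial/\partial\bar w_a$. For a bounded Lipschitz vector field $f=(f_a)$, put $\delta f=\sum_a(\bar w_af_a-\partial_af_a)$. Then

$$\mathbb E|\delta f|^2\le\mathbb E\sum_a|f_a|^2+\mathbb E\sum_{a,a'}|\bar\partial_{a'}f_a|^2 . \tag{14}$$

Indeed, integration by parts shows that $\delta_a=\bar w_a-\partial_a$ is the adjoint of $\bar\partial_a$. Moreover, $\bar\partial_a\delta_{a'}=\delta_{a'}\bar\partial_a+\mathbf 1_{a=a'}$. For smooth $f$, this gives

$$\mathbb E|\delta f|^2=\mathbb E\sum_a|f_a|^2+\mathbb E\sum_{a,a'}\bar\partial_{a'}f_a\,\overline{\bar\partial_af_{a'}} .$$

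The Cauchy–Schwarz inequality yields (14), and mollification extends it to Lipschitz $f$.

*Two identities.* Write $V=T^{-1/2}wR^{1/2}$, with $w$ of size $n\times T$. For $a=(l,t)$, put $E=\partial_aV=T^{-1/2}e_le_t^*R^{1/2}$, where $e_l,e_t$ are coordinate vectors. Then

$$\partial_a(QV)=QE\Gamma,\quad \partial_a\Gamma=-V^*QE\Gamma,\quad \bar\partial_a(QV)=-QVE^*QV,\quad \bar\partial_a\Gamma=-\Gamma E^*QV . \tag{15}$$

Fix $b_2\in(b_1,x)$. Let $\vartheta$ be a Lipschitz cutoff equal to $1$ on $[0,\sqrt{b_1}]$ and to $0$ beyond $\sqrt{b_2}$. For a deterministic $A$, we apply (14) to

$$f=T^{-1/2}\,\vartheta(\|V\|)\,QV\Psi ADR^{1/2},\qquad \Psi=I\ \text{ or }\ \Psi=\Sigma\Gamma .$$

By Theorem 1, $\|D\|$ is bounded for large $T$. Hence $\|f\|_F^2\le C\|A\|_F^2/T$.

By (15), apart from the derivative of the cutoff, $\bar\partial_af$ is a sum of at most two terms $T^{-1}L_1e_te_l^*L_2ADR^{1/2}$. Here $L_1,L_2$ have bounded norms and do not depend on $(l,t)$. Summed over $(l,t)$, the squared Frobenius norms of such a term give

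$$T^{-2}\|L_1\|_F^2\,\|L_2ADR^{1/2}\|_F^2\le C\|A\|_F^2/T .$$

The cutoff is $CT^{-1/2}$-Lipschitz in $w$, so its derivative contributes at most $C\|A\|_F^2/T^2$. Thus $\mathbb E|\delta f|^2\le C\|A\|_F^2/T$.

On the open set $\mathcal E$, the cutoff equals one. There, $\sum_a\bar w_af_a=\operatorname{Tr}((I-\Gamma)\Psi AD)$. By (15),

$$\sum_a\partial_af_a=\tau(Q)\operatorname{Tr}(R\Gamma\Psi AD)-\omega_T\operatorname{Tr}(R\Gamma AD),\qquad \omega_T=\tau(\Sigma V^*Q^2V)=-\tau(\Sigma\Gamma'),$$

where the term in $\omega_T$ is present only for $\Psi=\Sigma\Gamma$.

Put $\epsilon=\tau(Q)-c_Tm_T$, so that $D(I+\tau(Q)R)=I+\epsilon DR$. With $r_j(A)=-\delta f$, the two choices of $\Psi$ give, on $\mathcal E$,

$$\operatorname{Tr}(\Gamma A)=\operatorname{Tr}(DA)-\epsilon\operatorname{Tr}(DR\Gamma A)+r_1(A), \tag{16}$$

$$\operatorname{Tr}(\Gamma\Sigma\Gamma A)=\operatorname{Tr}(D\Sigma\Gamma A)+\omega_T\operatorname{Tr}(DR\Gamma A)-\epsilon\operatorname{Tr}(DR\Gamma\Sigma\Gamma A)+r_2(A), \tag{17}$$

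where $\mathbb E|r_j(A)|^2\le C\|A\|_F^2/T$. Also, $\epsilon\xrightarrow{\mathcal P}0$, because the spectral measure of $VV^*$ converges to $\mu$.

*Item 1.* By (16), $\tau(\Gamma A)=\tau(DA)+o_P(1)$ for bounded $A$. In particular, $\tau(DR\Gamma)\xrightarrow{\mathcal P}d_1$. The definition of $\Gamma$ and (3) give

$$\tau(\Gamma)=1-n/T-x_T\tau(Q),\qquad \tau(D)=1-c_T-x_Tc_Tm_T .$$

So (16) with $A=I$ becomes

$$\epsilon\,\big(x_T-\tau(DR\Gamma)\big)=\frac{K-r_1(I)}{T}=O_P(1/T).$$

The factor multiplying $\epsilon$ tends to $x-d_1$, which is positive by (4). Hence $\epsilon=O_P(1/T)$. Substituting this in (16) completes Item 1.

*Item 2.* Taking $A=vu^*$ in (16) gives $|u^*(\Gamma-D)v|\le C|\epsilon|+|r_1(vu^*)|$, with $\mathbb E|r_1(vu^*)|^2\le C/T$. This proves the first claim. For the second, take $u=v=e_t$, square, and average over $t$.

*Item 3.* The variable $\omega_T$ is bounded on $\mathcal E$, and $D,R,\Sigma$ commute. By (17) and Item 1,

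$$\tau(\Gamma\Sigma\Gamma A)=\tau(D^2\Sigma A)+\omega_T\,\tau(D^2RA)+o_P(1). \tag{18}$$

For $A=I$, the left side equals $\tau(\Sigma\Gamma)+x_T\omega_T$ by (5). Since $D^2-D=-c_Tm_TRD^2$, we get

$$\omega_T\,(x-d_1)=\tau\big(\Sigma(D^2-D)\big)+o_P(1)=-cm(pd_1+d_2)+o_P(1).$$

By (4), $\omega_T\xrightarrow{\mathcal P}\omega$. Taking $A=\Sigma$ in (18) gives the remaining limit. ∎

### B. Proof of Lemma 2

The mean and variance follow by expansion. For the characteristic function, replace the coordinates of $\xi$ one at a time by independent $\mathcal{CN}(0,1)$ variables. Let $\varphi_a$ be the value of $\mathbb Ee^{\imath\mathcal Q}$ after $a$ replacements.

At step $a$, let $z$ denote either the old or the new coordinate, and let $\xi$ denote the current vector. Then

$$\mathcal Q=\mathcal Q_0+T^{-1/2}\zeta,\qquad \zeta=2\Re(\bar z\ell)+A_{aa}(|z|^2-1),\qquad \ell=\sum_{a'\ne a}A_{aa'}\xi_{a'} ,$$

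where $(\mathcal Q_0,\ell)$ is independent of $z$. The moment conditions give

$$\mathbb E_z\zeta=0,\qquad \mathbb E_z\zeta^2=2|\ell|^2+(\mathbb E|z|^4-1)A_{aa}^2 .$$

Since $\sum_{a'}|A_{aa'}|^2\le\|A\|^2$, the variable $\bar z\ell$ has a bounded fourth moment. The variable $(|z|^2-1)^2$ has one of two fixed integrable laws. So the $\zeta^2$ are uniformly integrable over all $T$, $A$, and $a$.

Expand $e^{\imath\zeta/\sqrt T}$ to second order. The expected remainder is at most $T^{-1}\mathbb E[\zeta^2\min(1,|\zeta|/\sqrt T)]$, which is uniformly $o(1/T)$. Hence

$$\varphi_{a-1}-\varphi_a=-\frac{\kappa_aA_{aa}^2}{2T}\,\mathbb Ee^{\imath\mathcal Q_0}+o(1/T),\qquad \varphi_a=\mathbb Ee^{\imath\mathcal Q_0}+O(1/T).$$

It follows that $\varphi_{a-1}=\exp(-\kappa_aA_{aa}^2/2T)\,\varphi_a+o(1/T)$. There are $O(T)$ steps, and all partial products of the exponential factors are bounded. Therefore

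$$\varphi_0=\exp\Big(-\frac1{2T}\sum_a\kappa_aA_{aa}^2\Big)\,\varphi_{\rm G}+o(1),$$

where $\varphi_{\rm G}$ is the value for a fully Gaussian vector. In that case we may diagonalize $A$. If its eigenvalues are $h_a$, then

$$\varphi_{\rm G}=\prod_a\frac{e^{-\imath h_a/\sqrt T}}{1-\imath h_a/\sqrt T}=\exp\Big(-\frac12\tau(A^2)+O(T^{-1/2})\Big).$$

This proves the lemma. ∎
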